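\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\D}{\mathbf{D}}
\newcommand{\fr}{\mathbf{Fr}^{\mathrm{fg}}}
\newcommand{\spaces}{\mathbf{S}_*}
\newcommand{\conn}{\mathbf{S}_*^{1}}
\newcommand{\circles}{\langle S^1\rangle}
\newcommand{\fin}{\mathbf{FinSet}_*^{\le n}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathrm{B}}
\newcommand{\lkan}{\mathrm{L}}
\newcommand{\rkan}{\mathrm{R}}
\DeclareMathOperator{\fun}{Fun}
\DeclareMathOperator{\poly}{Poly}
\DeclareMathOperator{\exc}{Exc}
\DeclareMathOperator{\map}{Map}
\DeclareMathOperator{\nat}{Nat}
\DeclareMathOperator{\ce}{cr}
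\DeclareMathOperator*{\colim}{colim}

\title{Polynomial functors on free groups and the Ganea filtration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arone proved that polynomial functors on finitely generated free groups, with values in a cocomplete stable $\infty$-category, are equivalent to excisive functors on pointed spaces. We give a short proof of this theorem, including the description of the inverse by Kan extensions. The main step shows, by means of the Ganea filtration, that every polynomial functor is assembled from the functors $G\mapsto d\otimes(\B G)^{\wedge k}$. Each of these comes with an evident excisive extension.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\D$ be a stable $\infty$-category with small colimits. Write $\fr$ for the category of free groups of finite rank, $\spaces$ for the $\infty$-category of pointed spaces, and $\conn\subset\spaces$ for the connected ones. A functor on $\spaces$ can be evaluated on classifying spaces, and so gives a functor on $\fr$. Arone discovered that for excisive functors this loses no information, and used the discovery to compute many Ext groups between functors on free groups. The purpose of this paper is to give a simpler proof of his theorem.

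Let $\exc_n$ stand for $n$-excisive functors that preserve filtered colimits, and $\poly_n$ for polynomial functors of degree at most $n$. The definitions are recalled in Section~\ref{sec:prelim}.

\begin{mainthm}[{\cite[Theorem 1]{Arone}}]\label{thm:main}
For every $n\ge0$, precomposition with the classifying space functor $\B$ is an equivalence
\[
\exc_n(\spaces,\D)\xrightarrow{\ \simeq\ }\poly_n(\fr,\D).
\]
Left Kan extension along $\B\colon\fr\to\conn$ and right Kan extension along $\conn\subset\spaces$ define equivalences
\[
\poly_n(\fr,\D)\xrightarrow{\ \lkan\ }\exc_n(\conn,\D)\xrightarrow{\ \rkan\ }\exc_n(\spaces,\D),
\]
and their composite is its inverse.
\end{mainthm}

As in~\cite{Arone}, we do not assume that $\D$ is presentable or has infinite limits, or that functors are reduced.

We deduce Theorem~\ref{thm:main} from a statement about generators. A \emph{monomial of degree $k$} is a functor $X\mapsto d\otimes X^{\wedge k}$, with $d\in\D$. This formula makes sense on all pointed spaces, on connected spaces, and (with $X=\B G$) on free groups. Call a full subcategory of a cocomplete stable $\infty$-category \emph{localizing} if it is closed under small colimits and desuspension. It is then closed under fibers and extensions as well.

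\begin{mainthm}\label{thm:generation}
The smallest localizing subcategory of $\fun(\fr,\D)$ that contains the monomials of degree at most $n$ is $\poly_n(\fr,\D)$.
\end{mainthm}

\subsubsection*{Idea of the proof}
We compare two families of functors on connected spaces. The functors $(\Omega X)^{\wedge k}$ are tied to free groups: by the Yoneda lemma, they corepresent cross-effects evaluated at circles. The functors $X^{\wedge k}$ give excisive functors, defined on all spaces. The Ganea filtration shows that the passage from one family to the other is triangular. Up to suspension, $X^{\wedge k}$ consists of one copy of $(\Omega X)^{\wedge k}$ together with copies of $(\Omega X)^{\wedge m}$ for $m>k$.

This has two consequences. One is that monomials on $\conn$ are left Kan extended from free groups. The other is that monomials can be used to kill the top cross-effect of a polynomial functor, which proves Theorem~\ref{thm:generation} by induction. Hence the left Kan extension of any polynomial functor is built from monomials. The only functors for which we ever check excision on a cube are the monomials, and for them it is the pigeonhole principle.

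\subsection*{Relation to earlier work}
The proof in~\cite[Sections 3--7]{Arone} is organized around sifted colimits. It identifies $\conn$ with the sifted completion of $\fr$ and with simplicial groups. It uses that excisive functors preserve geometric realizations, which is taken from the proof of~\cite[Proposition 2.15]{BGMN} and rests on Goodwillie's classification of homogeneous functors. It shows that left Kan extensions are excisive by developing a theory of split cubes and resolving arbitrary strongly cocartesian cubes in the model category of simplicial groups. Finally, it identifies the right Kan extension through the universal property of Goodwillie's approximation $P_n$. Our proof uses none of these ingredients. The one fact about loop spaces that we need is Lemma~\ref{lem:ganea}, which is proved in a paragraph.

We do keep the route through connected spaces, and two elementary devices from~\cite{Arone}. One is an induction by punching holes in cells, which appears there in the proof of Lemma~8.2. The other is the observation that Goodwillie's construction $T_n$ only involves values on connected spaces. A version of the comparison between connected spaces and all spaces is due to Brantner and Mathew~\cite[Theorem 3.36]{BM}.

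Our main step has algebraic ancestors. The filtration is that of Milnor~\cite{Milnor} and Ganea~\cite{Ganea}. Its counterpart for functors from $\fr$ to abelian groups is the bar resolution of the abelianization functor, found by Jibladze and Pirashvili~\cite[Proposition 5.1]{JP} and exploited in~\cite{DV,DPV,Vespa}. Djament has lectured on Arone's paper~\cite{DjTalks}, and has revisited some of its results in notes on the bar resolution~\cite{DjNotes}. The closest precedent for Theorem~\ref{thm:generation} is the d\'evissage of Djament and Vespa~\cite[Section 2]{DV}. They show that, for functors with values in modules, a tensor power of abelianization corepresents the top cross-effect, and they use this to lower the degree. Proposition~\ref{prop:monomials}(3) and Theorem~\ref{thm:generation} are stable analogues of these facts. Our contribution is to prove them for every $\D$ and to show that they lead directly to Theorem~\ref{thm:main}.

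\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and collects some elementary facts about cross-effects. In Section~\ref{sec:monomials} we construct the Ganea filtration and establish three properties of monomials. Theorem~\ref{thm:generation} is proved in Section~\ref{sec:generation}. Section~\ref{sec:restriction} contains two lemmas on restricting excisive functors. In Section~\ref{sec:main} we prove Theorem~\ref{thm:main} and recover the description of polynomial functors in terms of finite sets.

\section{Preliminaries and conventions}\label{sec:prelim}

Limits, colimits and functors are understood in the $\infty$-categorical sense. We write $\map_\D$ for mapping spaces in $\D$, and $\nat$ for spaces of natural transformations, formed in a larger universe when necessary. For $d\in\D$ and $K\in\spaces$, the tensor $d\otimes K$ is characterized by
\[
\map_\D(d\otimes K,e)\simeq\map_*(K,\map_\D(d,e)).
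\]
It preserves colimits in each variable. We name functors by their value on a variable $X$, and we set $X^{\wedge0}=S^0$.

Let $\circles\subset\conn$ be the full subcategory of finite wedges of circles, including the point. These are the classifying spaces of the objects of $\fr$, and $\map_*(\B G,\B H)\simeq\hom(G,H)$. So we may, and do, identify $\fr$ with $\circles$. Since $\circles$ is essentially small and full, and $\D$ is cocomplete, left Kan extension gives a functor
\[
\lkan\colon\fun(\circles,\D)\to\fun(\conn,\D).
\]
It is left adjoint to restriction, and the unit of this adjunction is an equivalence~\cite[Section 4.3.2]{HTT}.

A cube is \emph{strongly cocartesian} if all its two-dimensional faces are pushouts. A cube in $\D$ is cartesian precisely when it is cocartesian~\cite[Proposition 1.2.4.13]{HA}.

\begin{defn}
A functor from $\spaces$ or $\conn$ to $\D$ is \emph{$n$-excisive} if it preserves filtered colimits and sends strongly cocartesian $(n+1)$-cubes to cartesian cubes.
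\end{defn}

The $n$-excisive functors form a localizing subcategory of the functor category. Since $\conn$ is closed under colimits in $\spaces$, restriction from $\spaces$ to $\conn$ preserves them.

\begin{defn}
Let $F\colon\circles\to\D$ be a functor. Its \emph{cross-effect} $\ce_mF(Y_1,\dots,Y_m)$ is the total fiber of the cube of collapse maps
\[
U\longmapsto F\Bigl(\bigvee_{i\notin U}Y_i\Bigr),\qquad U\subset\{1,\dots,m\}.
\]
We say that $F$ is \emph{polynomial of degree at most $n$} if $\ce_{n+1}F=0$. We abbreviate $c_mF=\ce_mF(S^1,\dots,S^1)$. In particular $c_0F=F(*)$.
\end{defn}

Let $e_i$ be the endomorphism of $F(Y_1\vee\dots\vee Y_m)$ induced by collapsing $Y_i$ to the basepoint. The $e_i$ are commuting idempotents in the homotopy category of $\D$. The section $*\to Y_i$ splits the $i$-th direction of the cube, naturally in the other variables. Taking fibers one direction at a time therefore identifies the cross-effect with the image of $(1-e_1)\cdots(1-e_m)$. This is the definition of Eilenberg and Mac Lane~\cite{EM}, which is the one used in~\cite[Section 5]{Arone}. Because $\D$ is stable, cross-effects preserve colimits in the variable $F$. Thus $\poly_n(\circles,\D)$ is localizing.

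\begin{lem}\label{lem:cross}
Let $F\colon\circles\to\D$ be a functor.
\begin{enumerate}
\item If $F$ is the restriction of an $n$-excisive functor, it has degree at most $n$.
\item If $F$ has degree at most $n$, then $c_mF=0$ for all $m>n$.
\item If $c_mF=0$ for all $m\ge0$, then $F=0$.
\item There is an equivalence, natural in $d$ and $F$,
\[
\nat_{\circles}\bigl(d\otimes(\Omega X)^{\wedge m},F\bigr)\simeq\map_\D(d,c_mF).
\]
\end{enumerate}
\end{lem}

\begin{proof}
(1) The cube of collapse maps is strongly cocartesian.

(2) Put $e=e_{n+1}\cdots e_m$. Regarding the last $m-n$ circles as a single variable, we get $(1-e_1)\cdots(1-e_n)(1-e)=0$. Since $(1-e)(1-e_m)=1-e_m$, it follows that $(1-e_1)\cdots(1-e_m)=0$.

(3) If $F$ vanishes on wedges of fewer than $m$ circles, its value on a wedge of $m$ circles is $c_mF$. Apply induction.

(4) The space $\Omega X$ is the cofiber of the map $S^0\to(\Omega X)_+$ given by the constant loop. Smashing together $m$ copies of this map presents $(\Omega X)^{\wedge m}$, naturally in $X\in\spaces$, as the total cofiber of the contravariant cube
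\begin{equation}\label{eq:cube}
U\longmapsto\map_*\Bigl(\bigvee_{i\notin U}S^1,X\Bigr)_+
\end{equation}
induced by the collapse maps. Now use the Yoneda lemma in the form
\[
\nat(d\otimes\map_*(Y,-)_+,F)\simeq\map_\D(d,F(Y)).\qedhere
\]
\end{proof}

\section{From loop spaces to monomials}\label{sec:monomials}

In this section we express $X^{\wedge k}$ in terms of smash powers of $\Omega X$. The main result is Proposition~\ref{prop:monomials}. We begin with the case $k=1$, which is classical~\cite{Milnor,Ganea}. We include the proof because naturality matters to us.

\begin{lem}\label{lem:ganea}
There is a sequence $*=B_0\to B_1\to B_2\to\cdots$ of functors $\conn\to\spaces$, with natural equivalences
\[
\colim_m B_m\simeq X\qquad\text{and}\qquad B_m/B_{m-1}\simeq\Sigma^m(\Omega X)^{\wedge m}\quad(m\ge1).
\]
\end{lem}

\begin{proof}
We construct $B_m$ as a pointed space over $X$, starting from $B_0=*$. Given $B_m$, let $J_m=B_m\times_X*$ and let $B_{m+1}$ be the pushout over $X$ of
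\[
B_m\longleftarrow B_m\times_X*\longrightarrow *.
\]
Then $B_{m+1}/B_m\simeq\Sigma J_m$. Colimits of spaces are stable under pullback~\cite[Lemma 6.1.3.14]{HTT}. Pulling back along $*\to X$, we find that $J_{m+1}$ is the pushout of the projections
\[
J_m\longleftarrow J_m\times\Omega X\longrightarrow\Omega X.
\]
This is the join of $J_m$ and $\Omega X$, which is naturally $\Sigma J_m\wedge\Omega X$. Since $J_0=\Omega X$, we get $J_m\simeq\Sigma^m(\Omega X)^{\wedge(m+1)}$, and the formula for the quotients follows. The fiber of $\colim B_m\to X$ is $\colim J_m$, which is contractible because $J_m$ is $(m-1)$-connected. As $X$ is connected, this map is an equivalence.
\end{proof}

To pass to smash powers we need a little bookkeeping. For $j\ge0$, let $\K_j$ be the smallest class of functors $\conn\to\spaces$ that contains $(\Omega X)^{\wedge m}$ for all $m\ge j$ and is closed under colimits and extensions. The last condition means that if $A\to A'$ is a map with $A$ and $A'/A$ in $\K_j$, then $A'$ is in $\K_j$.

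\begin{lem}\label{lem:triangular}
For each $k\ge0$ the functor $X^{\wedge k}$ belongs to $\K_k$, and there is a cofiber sequence of functors on $\conn$
\[
\Sigma^k(\Omega X)^{\wedge k}\longrightarrow X^{\wedge k}\longrightarrow C_k
\qquad\text{with } C_k\in\K_{k+1}.
\]
\end{lem}

\begin{proof}
For $k=0$ take the identity of $S^0$. In general, we have $\K_i\wedge\K_j\subset\K_{i+j}$, because this holds for the generators and the smash product preserves colimits in each variable. By Lemma~\ref{lem:ganea}, both $B_1=\Sigma\Omega X$ and $X$ lie in $\K_1$, while $X/B_1$ lies in $\K_2$. Hence $X^{\wedge k}\in\K_k$. Changing one factor at a time, we write $B_1^{\wedge k}\to X^{\wedge k}$ as a composite of $k$ maps, with cofibers
\[
X^{\wedge a}\wedge(X/B_1)\wedge B_1^{\wedge b},\qquad a+b=k-1.
\]
These lie in $\K_{k+1}$, and therefore so does the cofiber of the composite.
\end{proof}

\begin{prop}\label{prop:monomials}
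Let $d\in\D$ and $k\ge0$.
\begin{enumerate}
\item The monomial $d\otimes X^{\wedge k}$ is $n$-excisive on $\spaces$ for every $n\ge k$.
\item On $\conn$, it is the left Kan extension of its restriction to $\circles$.
\item Suppose $F\colon\circles\to\D$ satisfies $c_mF=0$ for all $m>k$. Then every map $d\otimes(\Omega X)^{\wedge k}\to F$ factors through the monomial $\Sigma^{-k}d\otimes X^{\wedge k}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) This is well known; compare~\cite[Example 3.5]{GoodwillieII}. Smash powers preserve filtered colimits. A strongly cocartesian $(n+1)$-cube can be modeled by inclusions of pointed simplicial sets $X_\emptyset\subset X_i$, for $1\le i\le n+1$, with $X_U$ obtained by gluing the $X_i$ for $i\in U$ along $X_\emptyset$. We have $X_U^{\wedge k}\cap X_V^{\wedge k}=X_{U\cap V}^{\wedge k}$, so the homotopy colimit of the $X_U^{\wedge k}$ over proper subsets $U$ is their union. The coordinates of a simplex $x_1\wedge\dots\wedge x_k$ meet at most $k<n+1$ of the sets $X_i\setminus X_\emptyset$, so this union is everything. Thus $U\mapsto X_U^{\wedge k}$ is cocartesian, and it remains so after tensoring with $d$.

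(2) The functors $G\colon\conn\to\D$ for which the counit $\lkan(G|_{\circles})\to G$ is an equivalence form a localizing subcategory. By the Yoneda lemma, it contains $d\otimes\map_*(Y,-)_+$ for $Y\in\circles$. By~\eqref{eq:cube} it contains every $d\otimes(\Omega X)^{\wedge m}$. So it contains $d\otimes A$ for all $A\in\K_k$, and in particular for $A=X^{\wedge k}$.

(3) Consider the functors $G$ on $\circles$ such that $\nat(\Sigma^jG,F)$ is contractible for all $j\in\mathbb Z$. They form a localizing subcategory. By Lemma~\ref{lem:cross}(4), it contains $d\otimes(\Omega X)^{\wedge m}$ for all $m>k$. Hence it contains $d\otimes C_k$. Lemma~\ref{lem:triangular} gives a cofiber sequence
\[
\Sigma^{-k-1}d\otimes C_k\longrightarrow d\otimes(\Omega X)^{\wedge k}\longrightarrow\Sigma^{-k}d\otimes X^{\wedge k}.
\]
Any map from the middle term to $F$ is null on the first term, and so factors through the third.
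\end{proof}

\begin{rem}
Suppose $\D$ is the derived $\infty$-category of $\mathbb Z$ and $X=\B G$ with $G\in\fr$. Then $\Sigma^{-k}\mathbb Z\otimes X^{\wedge k}$ is $(G^{\mathrm{ab}})^{\otimes k}$, and $\mathbb Z\otimes(\Omega X)^{\wedge m}$ is the $m$-th tensor power of the augmentation ideal of $\mathbb Z[G]$. In this case Lemma~\ref{lem:triangular} plays the role of the $k$-th tensor power of the normalized bar resolution.
\end{rem}

\section{From monomials to polynomial functors}\label{sec:generation}

We can now prove the generation theorem. We lower the degree of a polynomial functor by repeatedly coning off monomials. This is the familiar small object argument, in the form used for Brown representability~\cite{Neeman}. It spares us from keeping track of the action of the symmetric group on the top cross-effect.

\begin{proof}[Proof of Theorem~\ref{thm:generation}]
Let $\mathcal M\subset\fun(\circles,\D)$ be the localizing subcategory generated by the monomials of degree at most $n$. By Proposition~\ref{prop:monomials}(1) and Lemma~\ref{lem:cross}(1), a monomial of degree $k$ is polynomial of degree at most $r$ for every $r\ge k$. In particular $\mathcal M\subset\poly_n(\circles,\D)$. For the other inclusion, by Lemma~\ref{lem:cross}(2) it is enough to prove the following for $-1\le k\le n$:
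\begin{center}
\emph{if $c_mF=0$ for all $m>k$, then $F\in\mathcal M$.}
\end{center}
We use induction on $k$. The case $k=-1$ is Lemma~\ref{lem:cross}(3).

Let $k\ge0$. We construct a sequence $F=F_0\to F_1\to\cdots$ in which $c_mF_i=0$ for all $m>k$. Given $F_i$, put $d_i=c_kF_i$. Under Lemma~\ref{lem:cross}(4), the identity of $d_i$ corresponds to a map
\[
u_i\colon d_i\otimes(\Omega X)^{\wedge k}\longrightarrow F_i.
\]
By Proposition~\ref{prop:monomials}(3), $u_i$ factors through a monomial $M_i$ of degree $k$. Define $F_{i+1}$ to be the cofiber of $M_i\to F_i$. For $m>k$ we have $c_mM_i=0$, and hence $c_mF_{i+1}=0$.

By naturality in Lemma~\ref{lem:cross}(4), the map $c_kF_i\to c_kF_{i+1}$ corresponds to the composite of $u_i$ with $F_i\to F_{i+1}$. This composite is null. So if $F_\infty=\colim F_i$, then $c_kF_\infty$ is the colimit of a sequence of null maps, and vanishes. Thus $c_mF_\infty=0$ for all $m>k-1$, and $F_\infty\in\mathcal M$ by induction.

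The fiber of $F\to F_i$ is an iterated extension of $M_0,\dots,M_{i-1}$, so it lies in $\mathcal M$. Passing to the colimit, the fiber of $F\to F_\infty$ lies in $\mathcal M$. Therefore $F\in\mathcal M$.
\end{proof}

\section{Restricting excisive functors}\label{sec:restriction}

Theorem~\ref{thm:generation} will supply excisive extensions. The two lemmas of this section account for their uniqueness. The first one uses the induction on cells from the proof of~\cite[Lemma 8.2]{Arone}, started in dimension one.

\begin{lem}\label{lem:detect}
An $n$-excisive functor $F\colon\conn\to\D$ that vanishes on $\circles$ is zero.
\end{lem}

\begin{proof}
A connected pointed space is a filtered colimit of finite CW complexes with one vertex, so it suffices to treat such a complex $X$. We use induction on the dimension $q$ of $X$, and for fixed $q$ on the number of $q$-cells. If $q\le1$ then $X\in\circles$.

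Otherwise write $X=Y\cup e^q$, with $q\ge2$. Choose $n+1$ small disjoint closed balls along a diameter of the open cell $e^q$. For $U\subset\{1,\dots,n+1\}$, let $X_U$ be obtained from $X$ by removing the interiors of the balls whose index is not in $U$. These spaces form a strongly cocartesian cube with final vertex $X$.

A disc with $r\ge1$ such holes deformation retracts onto the union of its boundary and $r-1$ walls that separate the holes. Each wall is a $(q-1)$-disc whose boundary is null-homotopic in $S^{q-1}$. So for a proper subset $U$, the space $X_U$ is equivalent to the wedge of $Y$ with finitely many copies of $S^{q-1}$. In particular it is connected, and $F(X_U)=0$ by induction. The cube $U\mapsto F(X_U)$ is cocartesian, so $F(X)=0$.
\end{proof}

Let $\rho\colon\fun(\spaces,\D)\to\fun(\conn,\D)$ denote restriction. The second lemma uses Goodwillie's construction $T_n$~\cite{GoodwillieIII} in the manner of~\cite[Section 7]{Arone}. We need only its naturality.

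\begin{lem}\label{lem:right}
Let $F\in\exc_n(\spaces,\D)$. For every functor $H\colon\spaces\to\D$, the restriction map $\nat(H,F)\to\nat(\rho H,\rho F)$ is an equivalence. Consequently $\rho$ is fully faithful on $\exc_n(\spaces,\D)$, and $F$ is the pointwise right Kan extension of $\rho F$.
\end{lem}

\begin{proof}
For $U\subset\{1,\dots,n+1\}$, let $X*U$ be the cofiber of the fold map $X\wedge U_+\to X$. This defines a strongly cocartesian cube with initial vertex $X$, all of whose other vertices are connected. So we can define $T\colon\fun(\conn,\D)\to\fun(\spaces,\D)$ by
\[
TG(X)=\lim_{U\ne\emptyset}G(X*U).
\]
The maps $X\to X*U$ induce natural transformations $\eta\colon\mathrm{id}\to T\rho$ and $\theta\colon\mathrm{id}\to\rho T$, with $\rho\eta_H=\theta_{\rho H}$. Since $F$ is $n$-excisive, $\eta_F$ is an equivalence, and hence so is $\theta_{\rho F}$. Consider the maps
\[
\nat(H,F)\xrightarrow{\rho}\nat(\rho H,\rho F)\xrightarrow{s}\nat(H,T\rho F)\xrightarrow{\rho}\nat(\rho H,\rho T\rho F),
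\]
where $s(\varphi)=T\varphi\circ\eta_H$. By naturality of $\eta$, the composite of the first two is postcomposition with $\eta_F$. By naturality of $\theta$, the composite of the last two is postcomposition with $\theta_{\rho F}$. Both composites are equivalences. So $s$ has a left and a right inverse, and all three maps are equivalences.

For the last assertion, take $H=d\otimes\map_*(X,-)_+$. The equivalence becomes
\[
\map_\D(d,F(X))\xrightarrow{\ \simeq\ }\lim_{X\to Y,\ Y\in\conn}\map_\D(d,F(Y)).
\]
As $d$ is arbitrary, the limit that defines the right Kan extension at $X$ exists and is $F(X)$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mathcal E\subset\exc_n(\conn,\D)$ be the essential image of $\exc_n(\spaces,\D)$ under $\rho$. By Lemma~\ref{lem:right}, $\rho\colon\exc_n(\spaces,\D)\to\mathcal E$ is an equivalence whose inverse is $\rkan$. In particular, diagrams in $\mathcal E$ lift to $\exc_n(\spaces,\D)$. Since $\rho$ preserves colimits and desuspension, $\mathcal E$ is a localizing subcategory of $\fun(\conn,\D)$.

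It follows that the functors $F\colon\circles\to\D$ with $\lkan F\in\mathcal E$ form a localizing subcategory. By Proposition~\ref{prop:monomials}(1) and (2), it contains the monomials of degree at most $n$. Theorem~\ref{thm:generation} now gives
\begin{equation}\label{eq:sandwich}
\lkan\bigl(\poly_n(\circles,\D)\bigr)\subset\mathcal E\subset\exc_n(\conn,\D).
\end{equation}

Let $G\in\exc_n(\conn,\D)$. Its restriction to $\circles$ has degree at most $n$, by Lemma~\ref{lem:cross}(1). So by~\eqref{eq:sandwich} the counit $\lkan(G|_{\circles})\to G$ is a map between $n$-excisive functors. Its cofiber is $n$-excisive and vanishes on $\circles$, and is therefore zero by Lemma~\ref{lem:detect}.

Thus both inclusions in~\eqref{eq:sandwich} are equalities. The unit being an equivalence too, $\lkan$ and restriction are inverse equivalences between $\poly_n(\circles,\D)$ and $\exc_n(\conn,\D)$. And since $\mathcal E=\exc_n(\conn,\D)$, the functors $\rkan$ and $\rho$ are inverse equivalences between $\exc_n(\conn,\D)$ and $\exc_n(\spaces,\D)$.
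\end{proof}

\begin{rem}
The expanded statement~\cite[Theorem 8.1]{Arone} also lists excisive functors on simplicial groups. By Kan's theorem~\cite{Kan}, the classifying space functor is an equivalence from the $\infty$-category of simplicial groups to $\conn$. It carries $\fr$ to $\circles$, so that part of the statement is a change of notation in Theorem~\ref{thm:main}.
\end{rem}

\subsection*{Reformulation in terms of finite sets}
The same generators give the comparison with finite sets, which has a separate proof in~\cite[Lemma 8.2]{Arone}. Let $\fin\subset\spaces$ be the full subcategory spanned by the pointed sets $k_+=\{0,\dots,k\}$ with $k\le n$.

\begin{cor}
Restriction gives equivalences
\[
\poly_n(\fr,\D)\xleftarrow{\ \simeq\ }\exc_n(\spaces,\D)\xrightarrow{\ \simeq\ }\fun(\fin,\D).
\]
\end{cor}

\begin{proof}
Left Kan extension from $\fin$ to $\spaces$ is fully faithful and preserves colimits. It suffices to show that its essential image is $\exc_n(\spaces,\D)$. The category $\fun(\fin,\D)$ is generated under colimits by the functors $d\otimes\map_*(k_+,-)_+$. So the image is the localizing subcategory generated by the functors $d\otimes(X^k)_+=d\otimes(X_+)^{\wedge k}$ with $k\le n$. The cofiber sequence $S^0\to X_+\to X$ shows that the fiber of $d\otimes(X_+)^{\wedge k}\to d\otimes X^{\wedge k}$ is an iterated extension of monomials of degree less than $k$. By induction on $k$, the image is also generated by the monomials of degree at most $n$. By Theorems~\ref{thm:main} and~\ref{thm:generation}, these generate $\exc_n(\spaces,\D)$.
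\end{proof}

Let $\mathbf{Epi}^{\le n}$ be the category of sets with at most $n$ elements and surjections. Walde's $\infty$-categorical form of a theorem of Pirashvili gives an equivalence $\fun(\fin,\D)\simeq\fun(\mathbf{Epi}^{\le n},\D)$ for every idempotent complete additive $\D$~\cite[Section 4.2]{Walde}. Together with the corollary, it yields Arone's description of $\poly_n(\fr,\D)$ as $n$-truncated right comodules over the commutative operad.

\end{document}
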